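\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[$J$-sets and division of polynomials]{$J$-sets, division of polynomials and hypercyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This note gives a short proof of a theorem of Costakis and Manoussos: if the
extended limit set $J(x)$ of a cyclic vector $x$ for a Banach space operator $T$
has an interior point, then $J(x)$ is the whole space and $T$ is hypercyclic. The
proof rests on the observation that the non-zero polynomials $P$ with
$P(T)x\in J(x)$ are closed under exact division. Real and complex spaces are
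treated together, and the Bourdon--Feldman theorem on somewhere dense orbits
follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X\neq\{0\}$ is a Banach space over $\mathbb{K}=\mathbb{R}$ or
$\mathbb{C}$, and $T:X\to X$ is a bounded linear operator. Polynomials have their
coefficients in $\mathbb{K}$, and $C^o$ is the interior of a set $C\subset X$. We
write $Orb(T,x)=\{T^nx:n\geq 0\}$. A vector $x$ is \textit{hypercyclic} for $T$
when this orbit is dense, and \textit{cyclic} when the vectors $P(T)x$, with $P$ a
polynomial, are dense. An operator which has a hypercyclic vector is called
hypercyclic. For background we refer to the books \cite{BM} and \cite{GP}. The
\textit{extended limit set}, or \textit{$J$-set}, of a vector $x$ is
\begin{equation*}
\begin{split}
J(x)=\{y\in X:\ & x_n\to x \text{ and } T^{k_n}x_n\to y \text{ for some } x_n\in X\\
& \text{and some positive integers } k_1<k_2<\cdots\}.
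\end{split}
\end{equation*}

Bourdon and Feldman \cite{BF}, answering a question of Peris \cite{P}, proved that
a somewhere dense orbit of an operator is dense. Costakis and Manoussos
\cite[Theorem 4.1 and Corollary 4.6]{CM} extended this result to $J$-sets:
\textit{if $x$ is cyclic for $T$ and $J(x)^o\neq\emptyset$, then $J(x)=X$ and $T$
is hypercyclic}. For an application see \cite{M}. Their proof, the only one we know
of, adapts the scheme of \cite{BF}; accounts of that scheme for orbits can be found
in \cite{BM} and \cite{GP}. After showing that $P(T)$ has dense range for
$P\neq0$, they go through four lemmas, which establish that the vectors $P(T)x$ are
cyclic, that $X\setminus J(x)^o$ is $T$-invariant, that certain polynomials in $T$
map $J(x)$ into this complement, and finally that no $P(T)x$ with $P\neq 0$ lies on
the boundary of $J(x)^o$.

Our aim is to replace this chain by a single rule. Under the hypotheses of the
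theorem, for $Q\neq0$,
\begin{equation}\label{rule}
Q(T)x\in J(x)\ \text{ and }\ P(T)Q(T)x\in J(x)\quad\Longrightarrow\quad
P(T)x\in J(x).
\end{equation}
The rule is obtained by passing to the limit in the trivial inclusion
$J(w)\subset J(T^kw)$. Two applications of it show that $J(x)$ is relatively open
in the connected set $\{P(T)x:P\neq0\}$, and the theorem follows. No analysis of
complements or boundaries is needed. We also prove the dense range property in one
paragraph for both fields, whereas in \cite{CM} the real case relies on the method
of \cite{Bes} and on a computation with Jordan forms. Beyond elementary topology
and algebra, we use only the Hahn--Banach and Baire theorems.

Several ingredients come from earlier work. The dense range property of $P(T)$ goes
back to Bourdon \cite{B} and B\`es \cite{Bes}, and the use of connectedness to
Ansari \cite{A} and to \cite{P}, \cite{BF}. The closest precedent for \eqref{rule}
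is the proof of \cite[Lemma 4.3]{CM}, where a relation $P(T)x\in J(x)$ is carried
to other vectors by means of polynomials, and the particular factor $Q(t)=t$ is
cancelled. Sets of multipliers with a group structure were attached to orbits, for
other purposes, by Le\'on-Saavedra and M\"uller \cite{LM} and by Shkarin \cite{S}.
What we add is the division rule for a general $Q$ and the resulting proof of
openness.

Section 2 collects the elementary properties of $J$-sets that we need. Section 3
contains the division rule and the dense range property. In section 4 we prove the
theorem and deduce the result of Bourdon and Feldman. Section 5 records a question.

\section{Preliminaries on $J$-sets}

The following facts are well known; we include their proofs.

\begin{lemma}\label{basic}
Let $T:X\to X$ be an operator.
\begin{enumerate}
\item[(i)] The set $\{(w,y):y\in J(w)\}$ is closed in $X\times X$. In particular,
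every $J(w)$ is closed.
\item[(ii)] $P(T)J(w)\subset J(P(T)w)$ for every $w\in X$ and every polynomial $P$.
\item[(iii)] $J(w)\subset J(T^kw)$ for every $w\in X$ and every $k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set in (i) is the intersection over $N\geq1$ of the closures of the sets
$\{(u,T^ku):u\in X,\ k\geq N\}$. For (ii) and (iii), let $w_n\to w$ and
$T^{k_n}w_n\to y$. Then $T^{k_n}(P(T)w_n)\to P(T)y$ and, once the finitely many
terms with $k_n\leq k$ are discarded, $T^{k_n-k}(T^kw_n)\to y$.
\end{proof}

\begin{definition}
We denote by $\mathcal{S}$ the set of polynomials $P$ such that $P(T)w\in J(w)$ for
every $w\in X$.
\end{definition}

By Lemma \ref{basic}(i), it is enough to check this condition on a dense set of
vectors $w$. In fact, one cyclic vector suffices.

\begin{lemma}\label{test}
Let $x$ be cyclic for $T$. Then $P\in\mathcal{S}$ if and only if $P(T)x\in J(x)$.
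\end{lemma}

\begin{proof}
One direction is trivial. If $P(T)x\in J(x)$, then Lemma \ref{basic}(ii) gives
$P(T)w\in J(w)$ for every $w$ of the form $Q(T)x$, and these vectors are dense.
\end{proof}

\section{A division property of $J$-sets}

The next lemma is the key step. It holds for every operator $T$.

\begin{lemma}\label{division}
If $Q\in\mathcal{S}$, $PQ\in\mathcal{S}$ and $Q(T)$ has dense range, then
$P\in\mathcal{S}$.
\end{lemma}

\begin{proof}
Let $w\in X$ and $y=Q(T)w$. Since $Q\in\mathcal{S}$, there are $w_n\to w$ and
$k_1<k_2<\cdots$ with $T^{k_n}w_n\to y$. Since $PQ\in\mathcal{S}$, Lemma
\ref{basic}(iii) gives
\begin{equation*}
P(T)Q(T)w_n\in J(w_n)\subset J(T^{k_n}w_n).
\end{equation*}
Letting $n\to\infty$ and using Lemma \ref{basic}(i), we get $P(T)y\in J(y)$. The
vectors $y=Q(T)w$ are dense, so $P\in\mathcal{S}$.
\end{proof}

In our situation the hypothesis on the range holds for all $Q\neq0$. This is
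\cite[Lemma 3.2]{CM}. We use the usual eigenvector argument, with the standard
device of complex valued functionals to cover the real case.

\begin{lemma}\label{range}
Let $x$ be cyclic for $T$ and let $J(x)^o\neq\emptyset$. Then $P(T)$ has dense
range for every non-zero polynomial $P$.
\end{lemma}

\begin{proof}
Let $E$ be the complex vector space of continuous $\mathbb{K}$-linear maps
$X\to\mathbb{C}$, and define $T':E\to E$ by $T'\varphi=\varphi\circ T$. Suppose that
the range of $P(T)$ is not dense. By the Hahn--Banach theorem, $P(T')$ is not
injective. Factoring $P$ over $\mathbb{C}$, we find $\lambda\in\mathbb{C}$ and a
non-zero $\varphi\in E$ with $\varphi\circ T=\lambda\varphi$. As $x$ is cyclic,
$\varphi(x)\neq0$. If $x_n\to x$ and $T^{k_n}x_n\to y$, with $k_n\to\infty$, then
\begin{equation*}
\frac{|\varphi(y)|}{|\varphi(x)|}
=\lim_{n\to\infty}\frac{|\varphi(T^{k_n}x_n)|}{|\varphi(x_n)|}
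=\lim_{n\to\infty}|\lambda|^{k_n},
\end{equation*}
and a finite limit of this kind is $0$ or $1$. So $|\varphi|$ takes at most two
values on $J(x)$. But the non-empty open set $J(x)^o$ contains a vector
$y\notin\ker\varphi$, together with $sy$ for all real $s$ near $1$. This is a
contradiction.
\end{proof}

\section{The Costakis--Manoussos extension of Bourdon--Feldman's theorem}

We can now prove the main result of \cite{CM}.

\begin{theorem}[Costakis--Manoussos]\label{main}
Let $x$ be cyclic for $T$ and let $J(x)^o\neq\emptyset$. Then $J(x)=X$. Moreover,
$J(w)=X$ for every $w\in X$, and $T$ is hypercyclic.
\end{theorem}

\begin{proof}
Put $U=J(x)^o$ and $D=\{P(T)x:P\neq0\}$. The set $D$ is dense because $x$ is
cyclic. It is connected, being an increasing union of continuous images of the
connected sets $\mathbb{K}^d\setminus\{0\}$, $d\geq2$. The set $D\cap J(x)$ is
non-empty and closed in $D$. We show that it is also open in $D$, using Lemmas
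\ref{test} and \ref{range} freely.

Let $P\neq0$ and $P(T)x\in J(x)$, so that $P\in\mathcal{S}$. Since $P(T)D$ is
dense, there is $Q\neq0$ with
\begin{equation*}
P(T)Q(T)x\in U.
\end{equation*}
Thus $PQ\in\mathcal{S}$, and division by $P$ (Lemma \ref{division}) gives
$Q\in\mathcal{S}$. Now $V=\{v\in X:Q(T)v\in U\}$ is an open neighborhood of
$P(T)x$. If $R(T)x\in V$, then $QR\in\mathcal{S}$, and division by $Q$ gives
$R\in\mathcal{S}$, that is, $R(T)x\in J(x)$. Hence $D\cap V\subset J(x)$, as
required. By connectedness $D\subset J(x)$, and therefore $J(x)=X$.

For $P\neq0$, Lemma \ref{basic}(ii) now shows that the closed set $J(P(T)x)$
contains the dense set $P(T)X$. So $J(w)=X$ for all $w\in D$ and, by Lemma
\ref{basic}(i), for all $w\in X$. We finish with Birkhoff's classical argument.
Having a cyclic vector, $X$ is separable, so it has a countable base $\{V_j\}$ of
non-empty open sets. Each open set $\bigcup_{n\geq0}T^{-n}(V_j)$ is dense, because
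$J(w)$ meets $V_j$ for every $w$. By Baire's theorem these sets have a common
point, and such a point is a hypercyclic vector.
\end{proof}

The result for orbits is deduced essentially as in \cite[Corollary 4.7]{CM}.

\begin{corollary}[Bourdon--Feldman]
If $Orb(T,x)$ is somewhere dense, then it is dense in $X$.
\end{corollary}

\begin{proof}
Let $F$ be the closure of $Orb(T,x)$. The closed linear span of the orbit contains
$F^o\neq\emptyset$, so $x$ is cyclic. Since $F\subset Orb(T,x)\cup J(x)$, the open
set $F^o\setminus J(x)$ is countable, hence empty. Thus Theorem \ref{main} applies.
Take $w\in F^o$. Every sequence converging to $w$ lies eventually in $F$, and $F$
is closed and $T$-invariant. Therefore $X=J(w)\subset F$.
\end{proof}

\begin{remark}
Completeness of $X$ is used only in the appeal to Baire's theorem. Hence the
equalities $J(w)=X$ in Theorem \ref{main}, and the corollary, are proved above for
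every normed space.
\end{remark}

\section{A question}

Cyclicity cannot be dropped from Theorem \ref{main}: Azimi and M\"uller \cite{AM}
constructed an operator for which $J(0)$ has interior points but is not the whole
space. If only the operator is assumed to be cyclic, hypercyclicity may fail, see
\cite[Remark 4.9]{CM}. We do not know whether the first conclusion of the theorem
survives in this case.\medskip

\textbf{Problem}.

Let $T$ have a cyclic vector, and let $x\in X$ be any vector with
$J(x)^o\neq\emptyset$. Must $J(x)$ be equal to $X$?

\end{document}
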